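\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\tr}{{}^t\!}
\newcommand{\mir}[1]{\overleftarrow{#1}}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Minor Summation Formulas by Elimination,\\
Lattice Paths and Kawanaka's Identities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the minor summation formula of Ishikawa and Wakayama,
including its copfaffian forms, its extension to free rows and columns, and its
lattice path versions. The proof adjoins a mirror copy of the summation indices
and then removes it by row and column operations. It uses neither the exterior
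algebra nor Jacobi's identity for complementary minors, and there are no shuffle
signs to compute. We also shorten the derivation of two identities of Kawanaka
for Schur functions, chiefly that of the $q$-Cauchy identity.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The minor summation formula of Ishikawa and Wakayama \cite{IW1}, which extends
results of Okada \cite{O1} and Stembridge \cite{Ste}, continues to be used and
generalized, for instance in random matrix theory \cite{BK}, for Schur
$Q$-functions \cite{O2}, and in recent work on sums of minors \cite{Ch}.
In the form given in \cite{IW3} it identifies three quantities: the sum
$\sum_I\Pf(A^I_I)\det(T_I)$, the Pfaffian $\Pf(TA\,\tr T)$, and a block Pfaffian
built from the copfaffians of $A$. The last of these is the one that extends to
sums over both rows and columns, and to paths with both ends free.

The proof in \cite{IW3} expands the block Pfaffian, cancels intersecting paths by
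an involution, and applies a Pfaffian analogue of Jacobi's identity, itself
obtained as a square root of the determinantal one. A separate block elimination
leads to $\Pf(TA\,\tr T)$. The shortest earlier route that we know starts instead
from the equality of the first two quantities, proved by the exterior algebra
\cite{IW1} or by multilinearity (compare \cite{dB} and \cite[\S3]{Ch}). It reaches
the block form by an elimination and an evaluation of $\Pf(A^{-1})$. For free rows
and columns one adds the expansion of the Pfaffian of a sum and, again, Jacobi's
identity, as in \cite[\S3.1]{BK}. Grassmann integration \cite{CT} offers another
route, once that calculus has been set up.

Our purpose is to show that the elimination step is enough by itself. Place on a
line the rows of $T$, then its columns in reverse order, then its columns again.
Join the first two groups by the entries of $T$, the two copies of each column by
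the weight $1$, and the points of the third group by the entries of $A$. The
resulting Pfaffian is the sum of minors, directly from the definition. Eliminating
the third group gives the copfaffian form, and eliminating the second as well gives
$\Pf(TA\,\tr T)$. Repeating the device on the rows gives the most general formula
of \cite{IW3}. We do not claim to improve on the few-line proofs of the first
equality taken alone. The gain is that the complete theorem and its extensions
need only one tool.

The closest earlier argument is Okada's \cite[Lemma~3.1 and Theorem~3.4]{O2}. He
also joins two skew-symmetric matrices by an identity block, expands the result by
a Laplace-type formula with explicit signs, and applies a congruence. The reversed
order of the columns is taken from \cite{Ste,IW3}, and block elimination is used
in a similar way in \cite[Appendix~B]{BS}. What we add is the combination: with the
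copy mirrored the expansion needs no lemma, and eliminating the copy alone produces
the copfaffians, so that Jacobi's identity becomes a corollary.

Section~2 develops the elimination from the definition of a Pfaffian. The summation
formulas are proved in Section~3 and carried over to lattice paths in Section~4.
Sections~5 and~6 treat Kawanaka's identities, the two applications in \cite{IW3}.
Statement numbers in \cite{IW3} refer to its arXiv version.

\section{Elimination and the mirror lemma}

We work over a field of characteristic $0$. After denominators are cleared, the
formulas of Sections~2--4 are polynomial identities over $\mathbb Z$, so they hold
over any commutative ring. Let $E$, $O$ and $J$ denote the identity matrix, the zero
matrix, and the matrix with $1$'s on the antidiagonal and $0$'s elsewhere. We write
$T^I_K$ for the submatrix with rows $I$ and columns $K$, omit $I$ when all rows are
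kept, and put $Z(I)=Z^I_I$. A non-square matrix has determinant $0$ by convention.

Let $Z=(z_{ij})$ be skew-symmetric, indexed by a finite set of points on a line.
For $i<j$ regard $z_{ij}$ as the weight of an arc joining $i$ and $j$ above the
line. Then
\[
\Pf(Z)=\sum_{\tau}(-1)^{\operatorname{cr}(\tau)}\prod_{(i<j)\in\tau}z_{ij},
\]
where $\tau$ runs over the perfect matchings and $\operatorname{cr}(\tau)$ counts
the pairs of crossing arcs. The value is $1$ if there are no points and $0$ if their
number is odd. The points under an arc are either matched with one another or are
ends of arcs crossing it. Hence:
\begin{equation}\label{parity}
\text{deleting an arc that encloses $p$ points multiplies the sign by $(-1)^p$.}
\end{equation}

Reflecting the line, with every arc keeping its weight, replaces $Z$ by
$\mir Z=J\,\tr ZJ$ and preserves the Pfaffian of $Z$ and of each principal
submatrix. For skew-symmetric $X,Y$ and a rectangular $T$ put
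\begin{equation}\label{P}
P(X,T,Y)=\Pf\begin{pmatrix}X&TJ\\-J\,\tr T&\mir Y\end{pmatrix}
=\Pf\begin{pmatrix}\mir X&JT\\-\tr TJ&Y\end{pmatrix}.
\end{equation}
The two Pfaffians agree because reflecting each of the two groups of points in
place neither creates nor destroys a crossing. In the first one the points are the
rows of $T$ followed by its columns in reverse order. The arcs from rows $i<i'$ to
columns $k,k'$ therefore cross exactly when $k>k'$, and so
\begin{equation}\label{det}
P(O,T,O)=\det T.
\end{equation}

For $Z$ of even size, the \emph{copfaffian matrix} $\widehat Z=(\gamma_{ik})$ is the
skew-symmetric matrix in which $\gamma_{ik}$, for $i<k$, is $(-1)^{i+k-1}$ times the
Pfaffian of $Z$ with the points $i,k$ removed. The next two statements are
classical.

\begin{prop}\label{rows}
We have $Z\,\tr\widehat Z=\Pf(Z)E$. Adding a multiple of one row of $Z$ to another,
and doing the same to the columns, does not change $\Pf(Z)$.
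\end{prop}

\begin{proof}
By \eqref{parity}, $\Pf(Z)=\sum_kz_{ik}\gamma_{ik}$, and the $\gamma_{ik}$ do not
involve row or column $i$. Exchanging two adjacent indices negates $\Pf(Z)$: a
matching that joins them has its weight negated, and any other matching gains or
loses one crossing. So a Pfaffian with two equal rows vanishes. Replacing row and
column $i$ by row and column $j\ne i$ now gives $\sum_kz_{jk}\gamma_{ik}=0$. Both
assertions follow from these two sums.
\end{proof}

If $A$ is nonsingular, that is, $\Pf(A)\neq0$, we may thus put
\[
A^*=\widehat A/\Pf(A)=\tr A^{-1}.
\]
This operation commutes with reflection.

\begin{lem}[Elimination]\label{elim}
Let $U$ be an interval of points with $Z(U)$ invertible, and let $W$ be its
complement. Then
\[
\Pf(Z)=\Pf\bigl(Z(U)\bigr)\,\Pf\bigl(Z(W)-Z^W_U\,Z(U)^{-1}Z^U_W\bigr).
\]
\end{lem}

\begin{proof}
Use the rows and columns in $U$ to clear $Z^W_U$ and $Z^U_W$. By
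Proposition~\ref{rows} the Pfaffian is unchanged, and only the two displayed blocks
remain. As $U$ is an interval, no arc within $U$ crosses an arc within $W$.
\end{proof}

All the summation formulas come from the following lemma. Its case $W=\emptyset$ is
\cite[Corollary~1]{BK}, where it is deduced from Jacobi's identity.

\begin{lem}[Mirror lemma]\label{mirror}
Let $R$ be an interval of the points of $Z$, with complement $W$, and let $A$ be a
nonsingular skew-symmetric matrix indexed by $R$. Then
\[
\sum_{I\subseteq R}\Pf\bigl(A(I)\bigr)\Pf\bigl(Z(W\cup I)\bigr)
=\Pf(A)\Pf(Z+A^*),
\]
where $A^*$ is added to the block $Z(R)$. In particular, for $W=\emptyset$ and $Z=O$,
\begin{equation}\label{inv}
\Pf(A)\Pf(A^*)=1.
\end{equation}
\end{lem}

\begin{proof}
Insert a mirror copy $R'$ of $R=\{r_1<\dots<r_N\}$ immediately to its left:
\[
\cdots\quad r_N'\ \cdots\ r_2'\ \ r_1'\ \ r_1\ \ r_2\ \cdots\ r_N\quad\cdots
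\]
Put the matrix $\mir A$ on $R'$, give each arc $r_i'r_i$ the weight $1$, and give
all other new arcs the weight $0$. We compute the Pfaffian of this enlarged matrix
$Z'$ twice.

Given a matching of nonzero weight, let $I$ be the set of those $r\in R$ that are
not joined to $r'$. Delete the arcs $r'r$ one at a time. Each encloses only whole
pairs $\{r_i',r_i\}$, so by \eqref{parity} the sign does not change. We are left with
an arbitrary matching of $I'$ and an arbitrary matching of $W\cup I$. They do not
cross each other, since $I'$ is an interval among the remaining points. Thus
$\Pf(Z')$ is the left-hand side.

On the other hand, eliminating $R'$ by Lemma~\ref{elim} gives the factor
$\Pf(\mir A)=\Pf(A)$ and adds $J(J\,\tr AJ)^{-1}J=A^*$ to the block $Z(R)$. Thus
$\Pf(Z')$ is the right-hand side.
\end{proof}

\section{The summation formulas}

We begin with the minor summation formula itself, \cite[Theorem~3.2]{IW3}.

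\begin{thm}[Ishikawa--Wakayama]\label{msf}
Let $m$ and $N$ be even, let $T$ be an $m\times N$ matrix, and let $A$ be a
nonsingular skew-symmetric matrix of size $N$. Then
\begin{align*}
&\sum_{I\subseteq\{1,\dots,N\},\ \sharp I=m}\Pf\bigl(A(I)\bigr)\det(T_I)
=\Pf(TA\,\tr T)\\
&\quad=\Pf(A)\Pf\begin{pmatrix}O&TJ\\-J\,\tr T&\frac1{\Pf(A)}J\,\tr\widehat AJ\end{pmatrix}
=\Pf(A)\Pf\begin{pmatrix}O&JT\\-\tr TJ&\frac1{\Pf(A)}\widehat A\end{pmatrix}.
\end{align*}
The first equality holds for every $N$ and every skew-symmetric $A$.
\end{thm}

\begin{proof}
By \eqref{P}, both block Pfaffians equal $P(O,T,A^*)$. Apply Lemma~\ref{mirror} to
\begin{equation}\label{Z}
Z=\begin{pmatrix}O&TJ\\-J\,\tr T&O\end{pmatrix},
\end{equation}
with the matrix $\mir A$ on the interval of column points. By \eqref{det} we have
$\Pf(Z(W\cup I))=\det(T_I)$, so the sum of minors is $\Pf(A)P(O,T,A^*)$. Now
eliminate the column points. Their block is $JA^{-1}J$, so
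\[
\Pf(A)P(O,T,A^*)=\Pf(A)\Pf(A^*)\Pf(TJ\cdot JAJ\cdot J\,\tr T)=\Pf(TA\,\tr T)
\]
by \eqref{inv}. The first equality is polynomial in $A$, so it extends to singular
$A$. For odd $N$, append a zero column to $T$ and a zero row and column to $A$.
\end{proof}

The same proof allows some rows and columns to be prescribed and the others to be
free. The symbol $\uplus$ denotes concatenation of ordered sets.

\begin{thm}[Ishikawa--Wakayama]\label{general}
Let $T$ have rows $R^0\uplus R$ and columns $S^0\uplus S$, where $\sharp R^0=m$,
$\sharp S^0=n$ and $m-n$ is even. Let $A$ and $B$ be nonsingular skew-symmetric
matrices indexed by $R$ and $S$. Put $X=O_m\oplus A^*$, $Y=O_n\oplus B^*$ and
$Q=T_SB\,\tr(T_S)$. Then
\begin{align}
\sum_{I\subseteq R,\ K\subseteq S}\Pf\bigl(A(I)\bigr)\Pf\bigl(B(K)\bigr)
\det\bigl(T^{R^0\uplus I}_{S^0\uplus K}\bigr)
&=\Pf(A)\Pf(B)\,P(X,T,Y)\label{g1}\\
&=\Pf(A)\,P(X+Q,\,T_{S^0},\,O_n).\label{g2}
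\end{align}
\end{thm}

\begin{proof}
Take $Z$ as in \eqref{Z}. The matrix defining $P(X,T,Y)$ is $Z$ with $A^*$ added on
the interval $R$ and the reflection of $B^*$ added on the interval $S$. Apply
Lemma~\ref{mirror} to $R$, and then to $S$ in each resulting term. What remains is
the Pfaffian of $Z$ on the rows $R^0\uplus I$ and columns $S^0\uplus K$, which by
\eqref{det} is the required minor. This proves \eqref{g1}. Eliminating $S$ as in the
previous proof adds $Q$ to $X$ and gives the factor $\Pf(B^*)$, which cancels
$\Pf(B)$. This proves \eqref{g2}.
\end{proof}

\begin{rem}
Replacing $T$ by $zT$ marks the $r\times r$ minors by $z^r$. Then \eqref{g1} is
Theorem~3.7 of \cite{IW3}. The cases $R=\emptyset$ (with $z=1$) and $m=n=0$ of
Theorem~\ref{general} are Theorems~3.4 and~3.5 there. Theorem~3.5 lists two further
expressions. One is the second form of $P$ in \eqref{P}. The other is
\[
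\Pf\begin{pmatrix}J\,\tr AJ&J\\-J&z^2Q\end{pmatrix},
\]
which is $\Pf(Z')$ in the proof of Lemma~\ref{mirror} for $Z=z^2Q$, and hence equals
$\Pf(A)\Pf(A^*+z^2Q)$, as in \eqref{g2}.
\end{rem}

\begin{rem}
In Theorem~\ref{msf} let $T$ consist of the rows of $E$ indexed by $I$, and let
$\bar I$ be the complement of $I$. In $P(O,T,A^*)$ the arcs leaving the row points
are then forced. Deleting them by \eqref{parity}, innermost first, gives
\[
\Pf\bigl(A(I)\bigr)=(-1)^{\sharp\{(i,j)\in I\times\bar I\,:\,i<j\}}
\Pf(A)\Pf\bigl(A^*(\bar I)\bigr).
\]
This is the Pfaffian Jacobi identity, on which the proofs in \cite{IW3} are based.
\end{rem}

\section{Formulas for lattice paths}

Let $D$ be an acyclic digraph with edge weights $x_{uw}$ and finitely many paths
between any two vertices. The weight of a path, or of a family of paths, is the
product of its edge weights. Let $h(u,v)$ be the total weight of the paths from $u$
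to $v$, and for lists $\mathbf u,\mathbf v$ of vertices put
$H(\mathbf u,\mathbf v)=(h(u_i,v_j))$. If both lists have length $r$, let
$F^0(\mathbf u,\mathbf v)$ be the total weight of the vertex-disjoint families whose
$i$th path runs from $u_i$ to $v_i$, and put
\[
G(\mathbf u,\mathbf v)=\sum_{\pi\in\mathfrak S_r}\sgn(\pi)\,
F^0\bigl((u_{\pi(1)},\dots,u_{\pi(r)}),\mathbf v\bigr).
\]
One calls $\mathbf u$ \emph{$D$-compatible} with $\mathbf v$ if, for all $i<j$ and
$k<l$, each path from $u_i$ to $v_l$ meets each path from $u_j$ to $v_k$.

For completeness we prove the lemma of Lindstr\"om and Gessel--Viennot \cite{Li,GV}.
The argument is a discrete version of the familiar backward-equation proof of the
Karlin--McGregor formula.

\begin{lem}\label{lgv}
For lists of equal length, $G(\mathbf u,\mathbf v)=\det H(\mathbf u,\mathbf v)$.
\end{lem}

\begin{proof}
Replace each $v_j$ by a new vertex, reached from $v_j$ by an edge of weight $1$.
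Neither side changes, and the $v_j$ are now distinct sinks. Discarding irrelevant
vertices, we may assume that $D$ is finite. Call the length of a longest path
starting at $u$ the height of $u$, and use induction on the sum of the heights of
the $u_i$.

If two $u_i$ coincide, both sides vanish, so suppose they are distinct. If all are
sinks, both sides equal the sign of the permutation taking $\mathbf u$ to
$\mathbf v$, or $0$ if there is none. Otherwise choose $u_i$ of greatest height. It
is not a sink, and no path from another $u_j$ visits it. Removing the first edge of
its path therefore gives
\[
G\bigl((\dots,u_i,\dots),\mathbf v\bigr)
=\sum_{u_i\to w}x_{u_iw}\,G\bigl((\dots,w,\dots),\mathbf v\bigr).
\]
The determinant satisfies the same relation, by linearity in row $i$.
\end{proof}

\begin{thm}[Ishikawa--Wakayama]\label{paths}
Let $R^0\uplus R$ and $S^0\uplus S$ be lists of vertices, let $m,n,A,B,X,Y$ be as in
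Theorem~\ref{general}, and put $H=H(R^0\uplus R,S^0\uplus S)$. Then
\begin{multline*}
\sum_{r\ge0}z^r
\sum_{\substack{I\subseteq R\\ \sharp I=r-m}}\
\sum_{\substack{K\subseteq S\\ \sharp K=r-n}}
\Pf\bigl(A(I)\bigr)\Pf\bigl(B(K)\bigr)\,G(R^0\uplus I,S^0\uplus K)\\
=\Pf(A)\Pf(B)\,P(X,zH,Y).
\end{multline*}
If $R^0\uplus R$ is $D$-compatible with $S^0\uplus S$, then $G$ may be replaced by
$F^0$.
\end{thm}

\begin{proof}
Put $T=zH$ in \eqref{g1} and apply Lemma~\ref{lgv} to each minor. Under
compatibility only the identity permutation contributes to $G$.
\end{proof}

This contains Theorems~4.3--4.6 of \cite{IW3}. They are, in order, the case
$R=S^0=\emptyset$, the case $R=\emptyset$, the case $R^0=S^0=\emptyset$, and the
compatible case.

\section{The $q$-Littlewood formula of Kawanaka}

We follow the notation of \cite{Ma} for partitions and Schur functions. In
particular $h_\lambda(c)$ is the hook length of a cell $c$, $\lambda'$ is the
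conjugate partition, and $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Put
$(a;t)_k=\prod_{i=0}^{k-1}(1-at^i)$. The $q$-binomial theorem gives
\[
f(x):=\frac{(-tx;t)_\infty}{(x;t)_\infty}=\sum_{k\ge0}w_kx^k,
\qquad w_k=\prod_{r=1}^k\frac{1+t^r}{1-t^r}.
\]

\begin{thm}[Kawanaka \cite{Ka1}]\label{little}
\[
\sum_\lambda\prod_{c\in\lambda}\frac{1+t^{h_\lambda(c)}}{1-t^{h_\lambda(c)}}\,
s_\lambda(x)=\prod_if(x_i)\prod_{i<j}\frac1{1-x_ix_j}.
\]
\end{thm}

We keep the scheme of \cite[\S5]{IW3}. The saving here is only that one series
replaces the two that are summed separately in Lemmas~5.4 and~6.2 there.

\begin{lem}\label{series}
\[
\sum_{k,l\ge0}w_kw_l\,\frac{2t^l}{t^k+t^l}\,x^ky^l
=\frac{(1+x)(1-y)}{1-xy}\,f(x)f(y).
\]
\end{lem}

\begin{proof}
Put $w_{-1}=0$ and $p_k=w_k+w_{k-1}$. For $k\ge0$ we have $2w_k=(1+t^k)p_k$ and
$2w_{k-1}=(1-t^k)p_k$. Hence $(1+x)f(x)=\sum p_kx^k$ and
$(1-y)f(y)=\sum t^lp_ly^l$. Since $t^l/(t^k+t^l)$ depends only on $k-l$, the
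coefficient of $x^ky^l$ in $1-xy$ times the left-hand side is
\[
\frac{2t^l}{t^k+t^l}\,(w_kw_l-w_{k-1}w_{l-1})=t^lp_kp_l.\qedhere
\]
\end{proof}

We use Schur's Pfaffian and its companion \cite{Ste}: for an even number of
variables,
\begin{equation}\label{schur}
\Pf\Bigl(\frac{x_i-x_j}{x_i+x_j}\Bigr)=\prod_{i<j}\frac{x_i-x_j}{x_i+x_j},\qquad
\Pf\Bigl(\frac{x_i-x_j}{1-x_ix_j}\Bigr)=\prod_{i<j}\frac{x_i-x_j}{1-x_ix_j}.
\end{equation}
For $\ell(\lambda)\le n$ put $k_i=\lambda_i+n-i$, and write $[a,b]$ for an interval
of integers. We also use the equality of multisets \cite[I.1, Example~1]{Ma}
\begin{equation}\label{hooks}
\{h_\lambda(c):c\in\lambda\}\sqcup\{k_i-k_j:i<j\}=\bigsqcup_{i=1}^n[1,k_i].
\end{equation}
It is the positive part of the case $\mu=\lambda$ of Lemma~\ref{mixed} below.

\begin{proof}[Proof of Theorem~\ref{little}]
It suffices to treat an even number $n$ of variables. Put
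$a_{kl}=w_kw_l(t^l-t^k)/(t^l+t^k)$. Subtracting $f(x)f(y)$ from both sides of
Lemma~\ref{series} gives $\sum a_{kl}x^ky^l=f(x)f(y)(x-y)/(1-xy)$. Apply
Theorem~\ref{msf} to $T=(x_i^k)$ and $A=(a_{kl})$ with $k,l=N-1,\dots,0$, and let
$N\to\infty$. After division by $\Delta(x)$, the second formula in \eqref{schur}
gives
\[
\sum_\lambda\Pf(a_{k_ik_j})\,s_\lambda(x)=\prod_if(x_i)\prod_{i<j}\frac1{1-x_ix_j}.
\]
By the first formula in \eqref{schur} and by \eqref{hooks},
\[
\Pf(a_{k_ik_j})=\prod_iw_{k_i}\prod_{i<j}\frac{1-t^{k_i-k_j}}{1+t^{k_i-k_j}}
=\prod_{c\in\lambda}\frac{1+t^{h_\lambda(c)}}{1-t^{h_\lambda(c)}}.\qedhere
\]
\end{proof}

\section{The $q$-Cauchy identity of Kawanaka}

For partitions $\lambda,\mu$ let $\lambda-\mu$ be the set of cells of $\lambda$
outside $\mu$, and put
\begin{gather*}
h_{\lambda\mu}(i,j)=\lambda_i+\mu_j'-i-j+1,\qquad
n(\lambda,\mu)=\sum_{(i,j)\in\lambda-\mu}(\lambda_j'-i),\\
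J_{\lambda\mu}(t)=t^{n(\lambda,\mu)+n(\mu,\lambda)}
\prod_{c\in\lambda}\frac{1+t^{h_{\lambda\mu}(c)}}{1-t^{h_\lambda(c)}}
\prod_{c\in\mu}\frac{1+t^{h_{\mu\lambda}(c)}}{1-t^{h_\mu(c)}}.
\end{gather*}

\begin{thm}[Kawanaka \cite{Ka2}]\label{cauchy}
With $g(x)=(-qx;q^2)_\infty/(qx;q^2)_\infty$,
\[
\sum_{\lambda,\mu}q^{|\lambda-\mu|+|\mu-\lambda|}J_{\lambda\mu}(q^2)\,
s_\lambda(x)s_\mu(y)=\prod_ig(x_i)\prod_jg(y_j)\prod_{i,j}\frac1{1-x_iy_j}.
\]
\end{thm}

As in \cite[\S6]{IW3}, we use Cauchy's determinants
\begin{equation}\label{cdet}
\det\Bigl(\frac1{x_i+y_j}\Bigr)=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(x_i+y_j)},
\qquad
\det\Bigl(\frac1{1-x_iy_j}\Bigr)=\frac{\Delta(x)\Delta(y)}{\prod_{i,j}(1-x_iy_j)}.
\end{equation}
Most of the work there, in Lemmas~6.4 and~6.5, goes into matching factors and powers
of $q$. It disappears if every factor is written in the balanced form
$\ang r_\pm=q^{-r}\pm q^r$ and the following lemma is used. The lemma is a finite
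version of the arm--leg character formula known from instanton counting \cite{NY}.

\begin{lem}\label{mixed}
Let $n\ge\ell(\lambda),\ell(\mu)$, and put $k_i=\lambda_i+n-i$ and $l_i=\mu_i+n-i$.
As multisets,
\[
\{h_{\lambda\mu}(c):c\in\lambda\}\sqcup\{-h_{\mu\lambda}(c):c\in\mu\}
\sqcup\{k_i-l_j:1\le i,j\le n\}=\bigsqcup_{i=1}^n[-l_i,k_i].
\]
\end{lem}

\begin{proof}
Passing from $n$ to $n+1$ adds to each side the number $0$ and the numbers $k_i+1$
and $-l_i-1$ for $i\le n$. So the choice of $n$ is immaterial, and the case
$\lambda=\mu=\emptyset$ is trivial. Exchanging $\lambda$ and $\mu$ negates both
sides. We may thus assume $n=\ell(\lambda)\ge\ell(\mu)=b$ and $n\ge1$.

Delete the first column of both diagrams, keeping $n$. The right-hand side loses the
$k_i$ with $i\le n$ and the $-l_j$ with $j\le b$. On the left, the surviving cells
keep their values, and the differences $k_i-l_j$ with $j\le b$ are unchanged. The
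deleted cells of $\mu$ contributed $-h_{\mu\lambda}(j,1)=-l_j$ for $j\le b$. For
each $i$, the number $h_{\lambda\mu}(i,1)=k_i-n+b$ and the differences $k_i-l_j$ with
$j>b$ formed the interval $[k_i-n+b,\,k_i]$, which now becomes
$[k_i-n+b,\,k_i-1]$. Both sides therefore lose the same numbers, and induction on
$|\lambda|+|\mu|$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cauchy}]
Take $n$ variables in each of $x$ and $y$. Put $t=q^2$, so that
$w_k=\prod_{r=1}^k\ang r_+/\ang r_-$. Replacing $(x,y)$ by $(qx,y/q)$ in
Lemma~\ref{series} gives
\[
\frac{g(x)g(y)}{1-xy}=\sum_{k,l\ge0}\frac{2w_kw_l}{\ang{k-l}_+}\,x^ky^l.
\]
By \eqref{cdet}, the right-hand side of the theorem times $\Delta(x)\Delta(y)$ is
$\det\bigl(g(x_i)g(y_j)/(1-x_iy_j)\bigr)$. The coefficient $C_{\lambda\mu}$ of
$s_\lambda(x)s_\mu(y)$ in that right-hand side is the coefficient of
$\prod_ix_i^{k_i}y_i^{l_i}$ in this determinant. Using the first formula in
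\eqref{cdet} at the points $q^{2k_i}$ and $q^{2l_j}$, we find
\[
C_{\lambda\mu}=\det\Bigl(\frac{2w_{k_i}w_{l_j}}{\ang{k_i-l_j}_+}\Bigr)
=\prod_i2w_{k_i}w_{l_i}\cdot
\frac{\prod_{i<j}\ang{k_i-k_j}_-\ang{l_i-l_j}_-}{\prod_{i,j}\ang{k_i-l_j}_+}.
\]
Since $\ang0_+=2$ and $\ang{-r}_+=\ang r_+$, the numerator of $2w_{k_i}w_{l_i}$ is
$\prod_{r=-l_i}^{k_i}\ang r_+$. Apply Lemma~\ref{mixed} to the factors $\ang\cdot_+$
and \eqref{hooks} to the factors $\ang\cdot_-$. This yields
\[
C_{\lambda\mu}=\prod_{c\in\lambda}\frac{\ang{h_{\lambda\mu}(c)}_+}{\ang{h_\lambda(c)}_-}
\prod_{c\in\mu}\frac{\ang{h_{\mu\lambda}(c)}_+}{\ang{h_\mu(c)}_-}.
\]
Finally write $\ang r_\pm=q^{-r}(1\pm t^r)$. A cell of $\lambda$ in column $j$
produces the power $q^{\lambda_j'-\mu_j'}$, and a cell of $\mu$ in that column
produces its inverse. With $d=|\lambda_j'-\mu_j'|$, the column contributes the
exponent $d^2=d+2\binom d2$. The same column contributes $d$ to
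$|\lambda-\mu|+|\mu-\lambda|$ and $\binom d2$ to $n(\lambda,\mu)+n(\mu,\lambda)$.
Hence $C_{\lambda\mu}=q^{|\lambda-\mu|+|\mu-\lambda|}J_{\lambda\mu}(q^2)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} A.~Borodin and E.~Kanzieper,
{\em A note on the Pfaffian integration theorem},
J. Phys. A {\bf 40} (2007), F849--F855; arXiv:0707.2784.

\bibitem{BS} A.~Borodin and C.~D.~Sinclair,
{\em Correlation functions of asymmetric real matrices}, arXiv:0706.2670.

\bibitem{dB} N.~G.~de Bruijn,
{\em On some multiple integrals involving determinants},
J. Indian Math. Soc. {\bf 19} (1955), 133--151.

\bibitem{CT} S.~Carrozza and A.~Tanasa,
{\em Pfaffians and nonintersecting paths in graphs with cycles: Grassmann algebra
methods}, arXiv:1611.04889.

\bibitem{Ch} S.~Chern, T.~Eisenk\"olbl, I.~Fischer, M.~Gangl, M.~Gatzweiler,
\'A.~Guti\'errez, C.~Krattenthaler, N.~Kumari, M.~Reibnegger, M.~Sch\"onfelder and
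A.~Yoshida, {\em More minor summation formulae}, arXiv:2603.21021.

\bibitem{GV} I.~Gessel and G.~Viennot,
{\em Determinants, paths, and plane partitions}, preprint (1989).

\bibitem{IW1} M.~Ishikawa and M.~Wakayama,
{\em Minor summation formula of Pfaffians},
Linear and Multilinear Algebra {\bf 39} (1995), 285--305.

\bibitem{IW3} M.~Ishikawa and M.~Wakayama,
{\em Applications of minor summation formula III, Pl\"ucker relations, lattice paths
and Pfaffian identities},
J. Combin. Theory Ser.~A {\bf 113} (2006), 113--155; arXiv:math/0312358.

\bibitem{Ka1} N.~Kawanaka,
{\em A $q$-series identity involving Schur functions and related topics},
Osaka J. Math. {\bf 36} (1999), 157--176.

\bibitem{Ka2} N.~Kawanaka,
{\em A $q$-Cauchy identity for Schur functions and imprimitive complex reflection
groups}, Osaka J. Math. {\bf 38} (2001), 775--810.

\bibitem{Li} B.~Lindstr\"om,
{\em On the vector representations of induced matroids},
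Bull. London Math. Soc. {\bf 5} (1973), 85--90.

\bibitem{Ma} I.~G.~Macdonald,
{\em Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem{NY} H.~Nakajima and K.~Yoshioka,
{\em Instanton counting on blowup. I},
Invent. Math. {\bf 162} (2005), 313--355.

\bibitem{O1} S.~Okada,
{\em On the generating functions for certain classes of plane partitions},
J. Combin. Theory Ser.~A {\bf 51} (1989), 1--23.

\bibitem{O2} S.~Okada,
{\em Pfaffian formulas and Schur $Q$-function identities},
Adv. Math. {\bf 353} (2019), 446--470; arXiv:1706.01029.

\bibitem{Ste} J.~R.~Stembridge,
{\em Nonintersecting paths, Pfaffians, and plane partitions},
Adv. Math. {\bf 83} (1990), 96--131.

\end{thebibliography}

\end{document}
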